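\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\oeps}{\Omega^\eps}
\newcommand{\into}{\int_\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tA}{{}^t\!A}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\D}{\mathcal D}

\title[Homogenization of a strongly singular problem by comparison]
{Homogenization of a strongly singular\\ semilinear problem in a perforated domain\\ by comparison with a linear problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homogenization, perforated domains, strange term, strong singularity, maximum principle}

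\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giachetti, Mart\'inez-Aparicio and Murat on the homogenization of
\[
u^\eps\ge0,\qquad -\dv A(x)Du^\eps=F(x,u^\eps)\ \text{ in }\oeps,\qquad u^\eps=0\ \text{ on }\partial\oeps .
\]
Here $\oeps$ has many small holes, and $0\le F(x,s)\le h(x)/\Gamma(s)$, with no monotonicity in $s$ and no restriction on the singularity at $s=0$. By the weak maximum principle, $u^\eps$ lies between $y^\eps$ and $y^\eps+\delta$, where $y^\eps\in H_0^1(\oeps)$ solves the linear problem with source $\min\{F(x,u^\eps),h/\Gamma(\delta)\}$. It is therefore enough to homogenize this linear problem and to let $\delta$ decrease to zero. The hypotheses and the notion of solution are those of the original theorem, and all the a priori estimates are proved here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

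This paper is concerned with the behaviour, as $\eps\to0$, of the solutions to
\begin{equation}\label{Peps}
\begin{cases}
u^\eps\ge0&\text{in }\oeps,\\
-\dv A(x)Du^\eps=F(x,u^\eps)&\text{in }\oeps,\\
u^\eps=0&\text{on }\partial\oeps.
\end{cases}
\end{equation}
The matrix $A$ is bounded and coercive. The function $F$ is nonnegative and may blow up arbitrarily fast at $s=0$; one may think of $F(x,s)=f(x)(2+\sin\frac1s)e^{1/s}$. The set $\oeps$ is a bounded open set $\Omega$ deprived of many small holes, in the framework of D.~Cioranescu and F.~Murat \cite{CM}.

D.~Giachetti, P.J.~Mart\'inez-Aparicio and F.~Murat studied mild singularities in \cite{GMM1}. When the singularity is strong, the solutions may have infinite energy (see \cite{LM}), and these authors introduced in \cite{GMM2} a definition by transposition. They then proved in \cite[Theorem~5.1]{GMM3} that a subsequence of $u^\eps$ converges to a solution, in the sense of \cite{GMM4}, to
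\begin{equation}\label{P0}
\begin{cases}
u^0\ge0&\text{in }\Omega,\\
-\dv A(x)Du^0+\mu u^0=F(x,u^0)&\text{in }\Omega,\\
u^0=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\mu$ is the measure generated by the holes. Their proof, the only one of which we are aware, passes to the limit in the transposed formulation. It builds a new oscillating test function from an auxiliary boundary value problem, and takes three a priori estimates from \cite{GMM2}. It then treats separately the regions where $u^\eps$ is large, where $u^\eps$ is small, and where $u^0$ vanishes.

We prove the same theorem without passing to the limit in $\eps$ in the singular equation. For $\delta>0$, let $y^\eps\in H_0^1(\oeps)$ solve the \emph{linear} equation
\[
-\dv A(x)Dy^\eps=\min\Big\{F(x,u^\eps),\frac{h(x)}{\Gamma(\delta)}\Big\}\quad\text{in }\oeps,
\]
where $h/\Gamma$ is the assumed upper bound of $F$. The difference $u^\eps-y^\eps$ is a supersolution, and the two source terms agree wherever $u^\eps\ge\delta$. The maximum principle thus gives
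\begin{equation}\label{key}
0\le u^\eps-y^\eps\le\delta ,
\end{equation}
whatever the holes. Caccioppoli's inequality turns \eqref{key} into a weighted $H^1$ estimate, also of order $\delta$. The function $y^\eps$ is homogenized as in \cite{CM}, and one concludes by monotone convergence as $\delta\downarrow0$. No new test function is needed, the singular term is never estimated near $u^\eps=0$, and the set $\{u^0=0\}$ plays no special role.

The ingredients have a long history. Comparing two regularizations of a singular problem up to an additive constant goes back, for nonincreasing nonlinearities, to M.G.~Crandall, P.H.~Rabinowitz and L.~Tartar \cite{CRT}. The boundary condition $(u-k)^+\in H_0^1$ and comparison arguments for $H^1_\loc$ solutions appear in the work of A.~Canino and M.~Degiovanni \cite{CD}. Cutting off the singular term is the usual way to construct solutions, see \cite{BO,GMM2}. Our two lemmas are versions of the weak maximum principle and of Caccioppoli's inequality for supersolutions, see \cite[Chapter~3]{HKM}. Finally, L.~Boccardo and J.~Casado-D\'iaz \cite{BC} and T.~Hara \cite{H} homogenize singular equations with oscillating coefficients in a fixed domain, using the monotonicity of $s^{-\gamma}$. What we add is the comparison \eqref{key} with a problem whose source is frozen at the solution itself, so that no monotonicity is required, and its use as the basis of the homogenization.

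Section~\ref{sec:ass} lists the assumptions, Section~\ref{sec:def} recalls what is meant by a solution, and Section~\ref{sec:stat} states the theorem. Its proof occupies Sections~\ref{sec:est} and~\ref{sec:proof}.

\section{Assumptions and notation}\label{sec:ass}

\subsection{Notation}
Throughout, $\Omega\subset\mathbb R^N$, $N\ge2$, is open and bounded, with an arbitrary boundary, and $U$ is an open subset of $\Omega$. We write $\|\cdot\|_2$ for the $L^2$ norm, $\|\psi\|_{H_0^1}=\|D\psi\|_2$, and $\langle\cdot,\cdot\rangle$ for the duality between $H^{-1}$ and $H_0^1$. Functions defined on $U$ are extended by zero to $\Omega$ and keep their names, so that $H_0^1(U)$ is a closed subspace of $H_0^1(\Omega)$. We set
\[
X(U)=H_0^1(U)\cap L^\infty(U),
\]
and, for $s\ge0$ and $k>0$, $T_k(s)=\min\{s,k\}$ and $G_k(s)=(s-k)^+$.

Besides the Lax--Milgram, Sobolev and Rellich theorems and the chain rule, we use two classical facts. For the second one, see \cite[Section~1]{DM}.
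\begin{itemize}
\item[(D)] Every element of $X(U)$ is the limit, in $H_0^1(U)$ and a.e., of a sequence in $\D(U)$ which is bounded in $L^\infty(U)$.
\item[(Q)] A nonnegative $\nu\in H^{-1}(U)$ is a Radon measure which vanishes on sets of zero capacity. Identify $H^1_\loc$ functions with their quasi-continuous representatives. Then inequalities between them which hold a.e.\ also hold $\nu$-a.e., and every $y\in H_0^1(U)$ belongs to $L^1(U;d\nu)$, with $\langle\nu,y\rangle=\int_Uy\,d\nu$.
\end{itemize}

\subsection{The matrix $A$ and the function $F$}
The matrix $A$ is measurable, not necessarily symmetric, and for some $\alpha,\beta>0$
\begin{equation}\label{hA}
A(x)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad|A(x)\xi|\le\beta|\xi|\qquad\text{a.e. }x\in\Omega,\ \forall\xi\in\mathbb R^N .
\end{equation}
The function $F:\Omega\times[0,+\infty[\,\to[0,+\infty]$ satisfies
\begin{equation}\label{hF}
\begin{cases}
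F\text{ is measurable in }x\text{ and, for a.e. }x,\text{ continuous in }s\in[0,+\infty[,\\
F(x,s)\le h(x)/\Gamma(s)\quad\text{a.e. }x\in\Omega,\ \forall s>0,\\
0\le h\in L^r(\Omega),\quad r=\frac{2N}{N+2}\text{ if }N\ge3,\quad r>1\text{ if }N=2,\\
\Gamma\in C^1([0,+\infty[),\quad\Gamma(0)=0,\quad\Gamma'(s)>0\ \ \forall s>0 .
\end{cases}
\end{equation}
Sobolev's inequality provides a constant $M$ such that
\begin{equation}\label{M}
\into h|\psi|\le M\|\psi\|_{H_0^1}\qquad\forall\psi\in H_0^1(\Omega).
\end{equation}

For $\delta>0$ we define the Carath\'eodory function
\[
F_\delta(x,s)=\min\{F(x,s),\,h(x)/\Gamma(\delta)\}.
\]
For a.e.\ $x\in\Omega$ it satisfies
\begin{equation}\label{Fdelta}
F_\delta(x,s)=F(x,s)\quad\forall s\ge\delta,\qquad\quad
F_\delta(x,s)\uparrow F(x,s)\ \text{ as }\delta\downarrow0\quad\forall s\ge0 .
\end{equation}
The first property holds because $\Gamma$ is increasing. For the second one, if $h(x)>0$ then $h(x)/\Gamma(\delta)\uparrow+\infty$. If $h(x)=0$, then $F(x,s)=0$ for $s>0$, and also for $s=0$ by continuity.

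\subsection{The perforated domains $\oeps$}
The parameter $\eps$ runs through a sequence tending to zero, and $\oeps$ is $\Omega$ minus a finite union of closed sets. As in \cite{GMM3}, we assume that there exist $w^\eps\in H^1(\Omega)$ and $\mu^\eps,\lambda^\eps,\mu\in H^{-1}(\Omega)$ such that
\begin{equation}\label{hw}
\begin{cases}
0\le w^\eps\le1,\qquad w^\eps\varphi\in H_0^1(\oeps)\quad\forall\varphi\in X(\Omega),\\
w^\eps\rightharpoonup1\text{ in }H^1(\Omega)\text{ weakly, in }L^\infty(\Omega)\text{ weakly-star and a.e.},\\
-\dv\tA Dw^\eps=\mu^\eps-\lambda^\eps\text{ in }\D'(\Omega),\qquad\langle\lambda^\eps,y\rangle=0\quad\forall y\in H_0^1(\oeps),\\
\mu^\eps\ge0,\qquad\mu^\eps\to\mu\text{ in }H^{-1}(\Omega)\text{ strongly}.
\end{cases}
\end{equation}
By our convention on extensions, the first line includes the fact that $w^\eps\varphi$ vanishes on the holes. From \eqref{hw} we get
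\begin{gather}
\into\tA Dw^\eps Dy=\langle\mu^\eps,y\rangle\qquad\forall y\in H_0^1(\oeps),\label{weq}\\
C(\varphi):=\sup_\eps\|w^\eps\varphi\|_{H_0^1}<+\infty\qquad\forall\varphi\in X(\Omega).\label{Cphi}
\end{gather}
The limit $\mu$ is nonnegative. It is a bounded measure, since taking $y=w^\eps\phi$ in \eqref{weq}, with $\phi\in\D(\Omega)$, gives $\langle\mu,\phi\rangle=\lim_\eps\into\phi\,\tA Dw^\eps Dw^\eps\le\beta\|\phi\|_{L^\infty}\sup_\eps\|Dw^\eps\|_2^2$.

\section{Definition of a solution to the problems in $\oeps$ and in $\Omega$}\label{sec:def}

The following definitions are those of \cite{GMM2,GMM4}, as used in \cite[Sections~3 and~4]{GMM3}.

\begin{definition}\label{defV}
The space $\mathcal V(U)$ consists of the $v\in X(U)$ which admit a decomposition
\begin{equation}\label{dec}
-\dv\tA Dv=\sum_{i\in I}\hat\varphi_i(-\dv\hat g_i)+\hat f\quad\text{in }\D'(U),
\end{equation}
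with $I$ finite, $\hat\varphi_i\in X(U)$, $\hat g_i\in L^2(U)^N$ and $\hat f\in L^1(U)$. Given such a decomposition, and $b\in H^1_\loc(U)\cap L^\infty(U)$ such that $\varphi b\in H_0^1(U)$ for every $\varphi\in X(U)$, we set
\[
\Lambda_v(b)=\sum_{i\in I}\int_U\hat g_i\,D(\hat\varphi_ib)+\int_U\hat f\,b .
\]
\end{definition}

The quantity $\Lambda_v(b)$, which is linear in $b$, is written $\langle\langle-\dv\tA Dv,b\rangle\rangle_U$ in \cite{GMM3}. As observed in \cite{GMM2},
\begin{equation}\label{Lam}
\Lambda_v(b)=\int_U\tA Dv\,Db\qquad\forall b\in X(U).
\end{equation}
Indeed, for $b\in\D(U)$ this is the meaning of \eqref{dec}. If $\phi_n\to b$ as in (D), then $\hat\varphi_i\phi_n\to\hat\varphi_ib$ in $H_0^1(U)$ and $\hat f\phi_n\to\hat fb$ in $L^1(U)$ by dominated convergence, which gives the general case.

\begin{definition}\label{defsol}
Let $(U,\nu)=(\oeps,0)$ for problem \eqref{Peps}, and $(U,\nu)=(\Omega,\mu)$ for problem \eqref{P0}. A solution is a function $u$ such that
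\begin{equation}\label{space}
\begin{cases}
u\in L^2(U)\cap H^1_\loc(U),\qquad u\ge0\text{ a.e.},\\
G_k(u)\in H_0^1(U),\qquad\varphi T_k(u)\in H_0^1(U)\qquad\forall k>0,\ \forall\varphi\in X(U),
\end{cases}
\end{equation}
and such that, for every $v\in\mathcal V(U)$ with $v\ge0$, every decomposition \eqref{dec} and every $k>0$,
\begin{equation}\label{eq}
\int_U\tA Dv\,DG_k(u)+\Lambda_v(T_k(u))+\int_Uuv\,d\nu=\int_UF(x,u)v<+\infty .
\end{equation}
\end{definition}

The integral with respect to $\nu$ is finite by (Q), because $uv=vT_k(u)+vG_k(u)$.

\begin{remark}\label{remdist}
A solution $u$ to \eqref{Peps} satisfies
\begin{equation}\label{dist}
F(x,u)\in L^1_\loc(\oeps),\qquad-\dv ADu=F(x,u)\quad\text{in }\D'(\oeps)
\end{equation}
(compare \cite[Proposition~3.8]{GMM2}). To see this, let $0\le\phi\in\D(\oeps)$, and let $\bar\phi\in\D(\oeps)$ equal $1$ near the support of $\phi$. Then $-\dv\tA D\phi=\bar\phi\,(-\dv\tA D\phi)$ is a decomposition \eqref{dec}, for which \eqref{eq} reads $\int_{\oeps}ADuD\phi=\int_{\oeps}F(x,u)\phi<+\infty$. Every test function is a difference of two nonnegative ones, and \eqref{dist} follows.
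\end{remark}

\section{Statement of the homogenization result}\label{sec:stat}

\begin{theorem}[Homogenization; Theorem~5.1 of \cite{GMM3}]\label{main}
Assume \eqref{hA}, \eqref{hF} and \eqref{hw}. For each $\eps$, let $u^\eps$ be any solution to \eqref{Peps} in the sense of Definition~\ref{defsol}, extended by zero to $\Omega$. Then there exist a subsequence and a solution $u^0$ to \eqref{P0} in the sense of Definition~\ref{defsol} such that, for every $k>0$ and every $\varphi\in H_0^1(\Omega)\cap L^\infty(\Omega)$,
\begin{align}
u^\eps&\to u^0&&\text{in }L^2(\Omega)\text{ strongly and a.e. in }\Omega,\label{c1}\\
G_k(u^\eps)&\rightharpoonup G_k(u^0)&&\text{in }H_0^1(\Omega)\text{ weakly},\label{c2}\\
\varphi w^\eps T_k(u^\eps)&\rightharpoonup\varphi T_k(u^0)&&\text{in }H_0^1(\Omega)\text{ weakly}.\label{c3}
\end{align}
\end{theorem}

\begin{remark}
In \cite{GMM3} the convergence in $L^2(\Omega)$ is stated in the weak topology only. The proof below uses nothing about $u^\eps$ except that $0\le u^\eps\in H^1_\loc(\oeps)$, that $G_k(u^\eps)\in H_0^1(\oeps)$ for every $k>0$, and \eqref{dist}.
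\end{remark}

\section{A priori estimates and comparison with a linear problem}\label{sec:est}

In the two lemmas below, $z\in H^1_\loc(U)$ and $g\in L^1_\loc(U)$ satisfy $-\dv ADz=g$ in $\D'(U)$. By mollification of the test function,
\begin{equation}\label{test}
\int_UADzD\psi=\int_Ug\psi\qquad\text{for every }\psi\in X(U)\text{ with compact support in }U.
\end{equation}

\begin{lemma}[Maximum principle]\label{lemmax}
Assume that $z\le\zeta$ for some $\zeta\in H_0^1(U)$, and that $g\le ch$ a.e.\ on $\{z>0\}$ for some constant $c\ge0$. Then $z^+\in H_0^1(U)$ and $\|z^+\|_{H_0^1}\le cM/\alpha$. In particular, $z\le0$ if $c=0$.
\end{lemma}

\begin{proof}
Choose $\phi_n\in\D(U)$ converging to $\zeta$ in $H_0^1(U)$, and set
\[
\rho_n=|\zeta-\phi_n|,\qquad\psi_n=(z-\rho_n)^+ .
\]
Then $\rho_n\to0$ in $H_0^1(U)$. Since $z-\rho_n\le\zeta-\rho_n\le\phi_n$, we have $0\le\psi_n\le\phi_n^+$, so that $\psi_n$ is admissible in \eqref{test}. Moreover $\psi_n=0$ where $z\le0$. Hence, by \eqref{hA} and \eqref{M},
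\begin{align*}
\alpha\|D\psi_n\|_2^2\le\int_UAD(z-\rho_n)D\psi_n&=\int_Ug\psi_n-\int_UAD\rho_nD\psi_n\\
&\le\big(cM+\beta\|D\rho_n\|_2\big)\|D\psi_n\|_2 .
\end{align*}
Thus $\limsup_n\|\psi_n\|_{H_0^1}\le cM/\alpha$. As $|\psi_n-z^+|\le\rho_n$, the sequence $\psi_n$ converges to $z^+$ in $L^2(U)$, hence weakly in $H_0^1(U)$, and the result follows.
\end{proof}

\begin{lemma}[Caccioppoli's inequality]\label{lemcac}
Assume that $z\ge0$ and $g\ge0$, and set $K=1+2\beta/\alpha$. Then, for every $k>0$ and every $\varphi\in H_0^1(U)$,
\[
\varphi T_k(z)\in H_0^1(U),\qquad\|\varphi T_k(z)\|_{H_0^1}\le Kk\|\varphi\|_{H_0^1}.
\]
\end{lemma}

\begin{proof}
Write $t=T_k(z)$, and let $\phi\in\D(U)$. Take $\psi=\phi^2(k-t)\ge0$ in \eqref{test}. Since $Dz=Dt$ where $z<k$, while $k-t$ and $Dt$ vanish a.e.\ elsewhere, we obtain
\[
\alpha\|\phi Dt\|_2^2\le\int_U\phi^2ADtDt\le2\int_U\phi(k-t)ADtD\phi\le2\beta k\|\phi Dt\|_2\|D\phi\|_2 .
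\]
Therefore $\|D(\phi t)\|_2\le\|\phi Dt\|_2+k\|D\phi\|_2\le Kk\|D\phi\|_2$. If $\phi_n\in\D(U)$ converges to $\varphi$ in $H_0^1(U)$, this shows that $\phi_nt$ is a Cauchy sequence in $H_0^1(U)$. Its limit is $\varphi t$, which satisfies the same inequality.
\end{proof}

The first assertion of the next proposition recovers, with other constants, estimates of \cite[Section~5]{GMM2}. The second one is the core of the paper.

\begin{proposition}\label{prop}
Let $u^\eps$ be a solution to \eqref{Peps}.

\noindent{\rm i)} For every $k>0$ and every $\varphi\in X(\Omega)$,
\begin{equation}\label{apriori}
\|G_k(u^\eps)\|_{H_0^1}\le\frac{M}{\alpha\Gamma(k)},\qquad\|\varphi w^\eps T_k(u^\eps)\|_{H_0^1}\le KC(\varphi)\,k .
\end{equation}

\noindent{\rm ii)} For $\delta>0$, let $y^\eps\in H_0^1(\oeps)$ be the solution to
\begin{equation}\label{lin}
\into ADy^\eps D\psi=\into F_\delta(x,u^\eps)\psi\qquad\forall\psi\in H_0^1(\oeps).
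\end{equation}
Then $\|y^\eps\|_{H_0^1}\le M/(\alpha\Gamma(\delta))$ and, for every $\varphi\in X(\Omega)$,
\begin{equation}\label{sandwich}
0\le u^\eps-y^\eps\le\delta,\qquad\|\varphi w^\eps(u^\eps-y^\eps)\|_{H_0^1}\le KC(\varphi)\,\delta .
\end{equation}
In \eqref{apriori} and \eqref{sandwich}, the functions whose norms are estimated belong to $H_0^1(\oeps)$.
\end{proposition}

\begin{proof}
We apply the lemmas in $U=\oeps$, using \eqref{dist}.

i) For the first estimate, use Lemma~\ref{lemmax} with $z=u^\eps-k$, $\zeta=G_k(u^\eps)$ and $c=1/\Gamma(k)$. For the second one, use Lemma~\ref{lemcac} with $z=u^\eps$ and with $\varphi w^\eps$ in place of $\varphi$, and recall \eqref{Cphi}.

ii) Since $0\le F_\delta\le h/\Gamma(\delta)$, the existence of $y^\eps$ and its bound follow from \eqref{M} and the Lax--Milgram lemma. We now use Lemma~\ref{lemmax} three times with $c=0$.
\begin{itemize}
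\item Take $z=\zeta=-y^\eps$. Here $g=-F_\delta(x,u^\eps)\le0$, so $y^\eps\ge0$.
\item Take $z=y^\eps-u^\eps$ and $\zeta=y^\eps$. Here $g=(F_\delta-F)(x,u^\eps)\le0$, so $y^\eps\le u^\eps$.
\item Take $z=u^\eps-y^\eps-\delta$ and $\zeta=G_\delta(u^\eps)-y^\eps$. On $\{z>0\}$ we have $u^\eps>\delta$ because $y^\eps\ge0$. Hence $g=(F-F_\delta)(x,u^\eps)$ vanishes there by \eqref{Fdelta}, so $u^\eps\le y^\eps+\delta$.
\end{itemize}
Finally, $z=u^\eps-y^\eps$ satisfies $z\ge0$, $g\ge0$ and $T_\delta(z)=z$. Lemma~\ref{lemcac}, with $k=\delta$ and $\varphi w^\eps$ in place of $\varphi$, completes the proof of \eqref{sandwich}.
\end{proof}

\section{Proof of the Homogenization Theorem~\ref{main}}\label{sec:proof}

\noindent\textbf{First step: compactness.}
For each $k>0$, the sequence $G_k(u^\eps)$ is relatively compact in $L^2(\Omega)$, by \eqref{apriori} and Rellich's theorem, and $0\le u^\eps-G_k(u^\eps)\le k$. Since $k$ is arbitrarily small, the sequence $u^\eps$ is totally bounded in $L^2(\Omega)$. We fix a subsequence and a function $u^0\ge0$ for which \eqref{c1} holds.

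The sequences in \eqref{c2} and \eqref{c3} then converge in $L^2(\Omega)$ to the stated limits, and they are bounded in $H_0^1(\Omega)$ by \eqref{apriori}. This proves \eqref{c2} and \eqref{c3}. It also proves that $u^0=T_k(u^0)+G_k(u^0)$ satisfies \eqref{space} in $\Omega$. It remains to show that $u^0$ satisfies \eqref{eq}.

\medskip
\noindent\textbf{Second step: homogenization of the linear problem.}
Fix $\delta>0$ and define $y^\eps$ by \eqref{lin}. Along a further subsequence, $y^\eps$ converges to some $y_\delta$ weakly in $H_0^1(\Omega)$ and strongly in $L^2(\Omega)$. This subsequence may depend on $\delta$, which is harmless because $u^0$ is already fixed. Passing to the limit in \eqref{sandwich}, we see that $e_\delta=u^0-y_\delta$ satisfies
\begin{equation}\label{err}
0\le e_\delta\le\delta,\qquad\varphi e_\delta\in H_0^1(\Omega),\qquad\|\varphi e_\delta\|_{H_0^1}\le KC(\varphi)\,\delta\qquad\forall\varphi\in X(\Omega).
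\end{equation}

We identify the equation for $y_\delta$ by the computation of \cite{CM}. Let $\phi\in\D(\Omega)$. Use $w^\eps\phi$ as test function in \eqref{lin}, use $\phi y^\eps$ as test function in \eqref{weq}, and subtract. The terms containing both $Dy^\eps$ and $Dw^\eps$ cancel, leaving
\[
\into w^\eps ADy^\eps D\phi-\into y^\eps\,\tA Dw^\eps D\phi+\langle\mu^\eps,\phi y^\eps\rangle=\into F_\delta(x,u^\eps)\,w^\eps\phi .
\]
Each term on the left pairs a weakly convergent sequence with a strongly convergent one, and the second term tends to zero because $Dw^\eps\rightharpoonup0$. On the right, the integrand converges a.e.\ and is dominated by $h|\phi|/\Gamma(\delta)$. By (Q), the limit is
\begin{equation}\label{lin0}
\into ADy_\delta D\phi+\into y_\delta\phi\,d\mu=\into F_\delta(x,u^0)\phi .
\end{equation}

This identity remains true with any $v\in X(\Omega)$ in place of $\phi$. Indeed, let $\phi_n\to v$ as in (D). Then $\into|\phi_n-v|\,d\mu=\langle\mu,|\phi_n-v|\rangle\to0$, so a subsequence of $\phi_n$ converges to $v$ $\mu$-a.e. Since $y_\delta\in L^1(\Omega;d\mu)$, dominated convergence applies to the last two integrals of \eqref{lin0}.

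\medskip
\noindent\textbf{Third (and last) step: $\delta$ tends to zero.}
Fix $v\in\mathcal V(\Omega)$ with $v\ge0$, a decomposition \eqref{dec} of $v$, and $k>0$. Let
\[
L=\into\tA Dv\,DG_k(u^0)+\Lambda_v(T_k(u^0))+\into u^0v\,d\mu
\]
be the left-hand side of \eqref{eq}. It is a real number which does not depend on $\delta$. The function
\[
T_k(u^0)-e_\delta=y_\delta-G_k(u^0)
\]
is bounded, as its first expression shows, and lies in $H_0^1(\Omega)$, as its second expression shows. So \eqref{Lam} applies to it and gives
\[
\into\tA Dv\,DG_k(u^0)+\Lambda_v(T_k(u^0))=\into ADy_\delta Dv+\Lambda_v(e_\delta).
\]
Moreover $\into u^0v\,d\mu=\into y_\delta v\,d\mu+\langle\mu,ve_\delta\rangle$ by (Q). Adding these equalities and using \eqref{lin0}, we get
\[
L-\into F_\delta(x,u^0)v=\Lambda_v(e_\delta)+\langle\mu,ve_\delta\rangle .
\]
By \eqref{err}, the absolute value of the right-hand side is at most
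\[
\delta\,\Big(K\sum_{i\in I}\|\hat g_i\|_2\,C(\hat\varphi_i)+\|\hat f\|_{L^1}+K\|\mu\|_{H^{-1}}\,C(v)\Big).
\]
Let $\delta\downarrow0$. By \eqref{Fdelta} and the monotone convergence theorem,
\[
\into F(x,u^0)v=\lim_{\delta\downarrow0}\into F_\delta(x,u^0)v=L<+\infty .
\]
This is \eqref{eq} for $u^0$, and Theorem~\ref{main} is proved.\qed

\end{document}
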